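\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sI}{\mathsf I}
\newcommand{\wt}{\widetilde}
\newcommand{\SWF}{\operatorname{SWF}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\head}[1]{\par\vspace*{3mm}\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
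\newtheorem{example}[theorem]{Example}

\title{Floer homotopy, virtual links, and flow lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Seiberg--Witten Floer homotopy type for surgeries on links in thickened spin surfaces, and prove that it is unchanged by stabilisation of the surface. This extends Floer homology to virtual links with spin structure. For classical links it recovers the Heegaard Floer homology and $d$-invariants of the surgery, and in general its correction terms are invariants of virtual concordance. Applied to branched double covers, the construction gives correction terms for pointed checkerboard colourable links of non-zero determinant. For alternating diagrams we show that these are the $d$-invariants of the flow lattice of the Tait graph. This is the geometric interpretation asked for by Boden, Dancso, Lin and Wilkinson-Finch.
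\end{abstract}

\maketitle

\section{Introduction}

This paper extends Seiberg--Witten Floer theory to surgeries on virtual links, and identifies the lattice $d$-invariants of alternating links in thickened surfaces as correction terms of the resulting theory.

The starting point is the work of Boden, Dancso, Lin and Wilkinson-Finch \cite{BDLW}, who attach to an alternating link in $\Si\times I$ the $d$-invariant of the flow lattice of a Tait graph. When $\Si=S^2$, this is the Heegaard Floer $d$-invariant of the branched double cover \cite{OS03,OS05}, with which Greene classified alternating links up to mutation \cite{Gre}. In higher genus the definition is purely combinatorial. Question 5.18 of \cite{BDLW} asks for its geometric meaning, and for an extension beyond alternating links. The authors also identify the underlying problem, which is to extend Heegaard Floer homology, or a variant of it, to virtual links in a satisfactory way.

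\head{Floer theory and virtual links.} The difficulty is stabilisation. A virtual link is a link in a thickened surface up to adding and removing empty handles \cite{CKS}, and Floer homology is sensitive to such handles. Juh\'asz, Kauffman and Ogasa \cite{JKO} define several Heegaard Floer groups for knots in thickened surfaces and find that they are not stabilisation invariant. They obtain invariants of virtual knots by passing to the minimal genus surface of \cite{Kup}. Concordance is a further difficulty, since a virtual concordance lies in $W\times I$ for an arbitrary 3-manifold $W$ \cite{CKS,Tur}. By contrast, Khovanov homology and the Rasmussen invariant are known to extend \cite{DKK}.

\head{Real Seiberg--Witten theory.} The Seiberg--Witten equations can be twisted by a local system with fibre $\ZZ$. This is Nakamura's $\mathrm{Pin}^-(2)$ theory \cite{Nak}, which followed Fr\o yshov's work on intersection forms with local coefficients \cite{Fro}. It is the case of real Seiberg--Witten theory in which the involution is free. The associated Floer spectra are due to Konno, Miyazawa and Taniguchi \cite{KMT,Miy}, and Miyazawa, Park and Taniguchi \cite{MPT} proved an excision theorem for them along tori.

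We close up $\Si\times I$ to $\Si\times S^1$ and twist along the circle. With these coefficients, $W\times S^1$ is rationally acyclic for every $W$. Thus every surface behaves like a sphere, and every virtual concordance gives a rational homology cobordism. Moreover, the fields change sign around the circle, so they die off along an empty handle.

\head{Summary of results.} Let $L\subseteq\Si\times I$ be a framed link whose symmetrised linking matrix is nonsingular, for instance any knot with non-zero framing. For each spin structure $\si$ on $\Si$ and each characteristic vector $\xi$, we define a $\ZZ/2$-equivariant stable homotopy type $\SWF(L,\si,\xi)$ and a correction term $d(L,\si,\xi)\in\QQ$. Our main result, Theorem~\ref{thm-main}, has three parts.
\begin{itemize}
\item The homotopy type is invariant under stabilisation of $(\Si,\si)$.
\item For a classical link, its mod 2 homology is $\widehat{HF}$ of the surgery on $L$, and $d$ is the Ozsv\'ath--Szab\'o correction term.
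\item The correction terms are invariant under virtual concordance, for every spin structure on the 3-manifold $W$.
\end{itemize}
No checkerboard colouring is needed. The proof uses excision for non-separating tori and non-spin structures. We give a direct three-dimensional proof in that generality (Theorem~\ref{thm-excision}), adapting the rotation of necks from Bauer's connected sum theorem \cite{Bau}.

We then turn to branched double covers. For a checkerboard colourable link of non-zero determinant, with a base point on $\Si$, we define a correction term $d_L$ which is the usual one for classical links. Theorem~\ref{thm-alt} shows that for an alternating diagram, $d_L$ is the $d$-invariant of the flow lattice. This answers the first part of \cite[Question 5.18]{BDLW}, and the second part for pointed links of non-zero determinant.

Two qualifications should be kept in mind. The spin structure is part of the data, so an ordinary virtual link receives a finite family of invariants for each $\xi$ (Remark~\ref{rem-spin}). Also, we do not claim that $d_L$ is independent of the base point in general.

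\head{Organisation.} Section~\ref{sec-links} introduces spin virtual links and their surgeries. Section~\ref{sec-floer} reviews real Floer spectra and proves the excision theorem. Section~\ref{sec-covers} relates branched double covers to the Gordon--Litherland pairing. The main results are proved in Section~\ref{sec-main}.

\head{Conventions.} Everything is smooth, and ambient manifolds are oriented. We write $S^1=\RR/\ZZ$ and regard $I$ as a short arc in $S^1$. Floer homology and the homology of spectra have coefficients in $\FF=\ZZ/2$. We follow \cite{BDLW} for crossing types, lattices and their $d$-invariants.

\section{Links, surfaces and local coefficients}\label{sec-links}

In this section we associate to a framed link in a thickened surface a closed 3-manifold with a local system, and show that concordances give acyclic cobordisms.

\subsection{Spin virtual links}
Let $\Si$ be a closed surface, possibly disconnected, with a spin structure $\si$, and let $L\subseteq \Si\times I$ be an oriented framed link. To \textit{stabilise} $(\Si,\si,L)$, remove two discs of $\Si$ that miss the diagram, and glue the new boundary circles by a spin diffeomorphism. The discs may lie in different regions of the diagram.

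\begin{definition}
A framed \textit{spin virtual link} is a triple $(\Si,\si,L)$, up to isotopy, spin diffeomorphism, stabilisation, and addition of components of $\Si$ that miss the diagram.
\end{definition}

A \textit{concordance} from $(\Si_0,L_0)$ to $(\Si_1,L_1)$ consists of a compact 3-manifold $W$ with $\partial W=-\Si_0\sqcup\Si_1$, and disjoint framed annuli in $W\times I$ joining the components of $L_0$ to those of $L_1$. Every such $W$ admits a spin structure. A stabilisation gives a concordance in which $W$ is a product with a 1-handle attached, and the spin structures at its two ends extend over $W$.

\begin{remark}\label{rem-spin}
An ordinary virtual link has a unique minimal representative, from which all others arise by the moves above, with spin structures forgotten \cite{Kup}. Each spin structure on the minimal surface gives a spin virtual link, which can be represented on any of the other surfaces. Those surfaces may carry further spin structures, which need not give the same spin virtual links.

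Spin structures also arise from planar diagrams. The ribbon neighbourhood of a virtual diagram is immersed in the plane, so it is spin. Any two ways of closing it up to a spin surface are equivalent, because $\Omega_2^{\rm spin}$ is generated by a torus. Hence invariants of spin virtual links are invariants of Kauffman's rotational virtual links, the setting to which quantum invariants extend \cite{Kau}.
\end{remark}

\subsection{Twisted spin$^c$ structures}
Let $\tau$ be an orientation-preserving involution of a 3- or 4-manifold, whose fixed set is empty or of codimension two. A \textit{real spin$^c$ structure} is a spinor bundle with an antilinear isometric involution $\sI$ that covers $\tau$ and respects Clifford multiplication. A manifold with these data is called \textit{real}.

A \textit{twisted manifold} is a compact manifold $X$ with a local system $\ell$ with fibre $\ZZ$. Put $\ell_\QQ=\ell\otimes\QQ$. We call $X$ \textit{acyclic} if $H^*(X;\ell_\QQ)=0$. If $(\wt X,\tau)$ is the double cover defined by $\ell$, then $H^*(X;\ell_\QQ)$ is the $(-1)$-eigenspace $H^*(\wt X;\QQ)^{-\tau}$.

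A \textit{twisted spin$^c$ structure} on $X$, or simply a \textit{structure}, is a real spin$^c$ structure on $\wt X$. When structures exist, they form a torsor over $H^2(X;\ell)$; see \cite{Nak} and \cite[Section 2.1]{MPT}. The determinant line of a structure $\fs$ descends to a plane bundle on $X$. Its Euler class $c(\fs)\in H^2(X;\ell)$ satisfies $c(\fs+h)=c(\fs)+2h$, and $c(\bar\fs)=-c(\fs)$ for the conjugate structure $\bar\fs$.

A product $W\times S^1$ always carries the local system with monodromy $-1$ around $S^1$. Suppose that $W$ has dimension two or three and has a spin structure $\si$. The spinor bundle of $W\times\RR$ has a quaternionic structure $j$. Let $\sI$ be the composite of $j$ with translation by $1$. Dividing by $\sI^2$ gives a real spin$^c$ structure on $W\times\RR/2\ZZ$ whose spinors are antiperiodic. We denote this structure on $W\times S^1$ by $\fs_\si$. Its determinant bundle is $\RR\oplus(\ell\otimes\RR)$, which has a preferred non-vanishing section.

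\begin{lemma}\label{lem-product}
Every product $W\times S^1$ is acyclic. If $\Si$ is connected and $V=\Si\times S^1$, then $H^1(V;\ell)=\ZZ/2$, and $\si\mapsto\fs_\si$ is a bijection from spin structures on $\Si$ to structures on $V$. Each $\fs_\si$ is preserved by conjugation and by reflection of $S^1$.
\end{lemma}

\begin{proof}
In the Wang sequence, the map $H^k(W;\ZZ)\to H^k(W;\ZZ)$ is multiplication by $2$. This gives acyclicity, $H^1(V;\ell)=\ZZ/2$, and $H^2(V;\ell)\cong H^1(\Si;\FF)$. Changing $\si$ by $y\in H^1(\Si;\FF)$ changes $\fs_\si$ by a class with mod 2 reduction $y(y+w_1(\ell))=y\,w_1(\ell)$. This is non-zero for $y\neq0$, so $\si\mapsto\fs_\si$ is injective, and hence bijective.

The map $j$ identifies $\fs_\si$ with its conjugate. The reflection takes $\fs_\si$ to $\fs_{\si+y}$ for a class $y$ independent of $\si$. Then $y$ is fixed by the mapping class group of $\Si$, so $y=0$.
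\end{proof}

\subsection{Surgery}
Let $L\subseteq\Si\times I\subseteq V=\Si\times S^1$ have $n$ components. Let $X(L)$ be the result of attaching 2-handles to $V\times[0,1]$ along $L$, and let $N(L)$ be its new boundary. The system $\ell$ is trivial on $\Si\times I$, so it extends over $X(L)$.

Let $\Char(L,\si)$ be the set of $\xi\in\ZZ^n$ such that $\xi_i$ is even exactly when $\si$ extends over the $i$th handle. For classical links these are the usual characteristic vectors. For each such $\xi$, the structure $\fs_\si$ extends over the handles with relative Chern numbers $\xi_i$. Write $\fs_{\si,\xi}$ for the restriction of this extension to $N(L)$.

The \textit{symmetrised linking matrix} $\La(L)$ has as its $(i,j)$ entry half the sum of the signs of the crossings between the $i$th component and the framing push-off of the $j$th.

\begin{lemma}\label{lem-surgery}
The manifold $N(L)$ is acyclic if and only if $\det\La(L)\neq0$.
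\end{lemma}

\begin{proof}
Since $V$ is acyclic, $H_*(X(L);\ell_\QQ)$ is $\QQ^n$, in degree two. Sweeping a component $K$ once around $S^1$ gives a twisted chain with boundary $\pm2K$, and half of this chain caps off the core of its handle. Another curve in $\Si\times I$ meets the chain once for each crossing with $K$. The sweep reaches over-crossings and under-crossings on opposite sides of the sign change of $\ell$. Hence every crossing contributes half its sign to the linking number. The intersection form of $X(L)$ is therefore $\La(L)$, and this matrix presents $H_1(N(L);\ell_\QQ)$. As $\ell$ is nontrivial on each component of $N(L)$, the claim follows from Poincar\'e duality.
\end{proof}

\begin{lemma}\label{lem-conc}
Let $L_0$ and $L_1$ be concordant in $W\times I$, and let $\si$ be a spin structure on $W$ with restrictions $\si_0,\si_1$. Then $\La(L_0)=\La(L_1)$ and $\Char(L_0,\si_0)=\Char(L_1,\si_1)$. If $\det\La(L_0)\ne0$, then for each $\xi$ there is an acyclic cobordism with structure from $(N(L_0),\fs_{\si_0,\xi})$ to $(N(L_1),\fs_{\si_1,\xi})$.
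\end{lemma}

\begin{proof}
Cap off the annuli at both ends by the rational chains above. The resulting cycles have intersection matrix $\pm(\La(L_1)-\La(L_0))$, which vanishes because $W\times S^1$ is acyclic.

A neighbourhood of the annuli is $\nu(L_0)\times[0,1]$, compatibly with framings and spin structures. So the two sets of characteristic vectors agree. Performing the surgery at each level of this neighbourhood, with the extension of $\fs_\si$ given by $\xi$, turns $W\times S^1$ into a cobordism $X$ with the required structure. The inclusion $\Si_0\times S^1\to W\times S^1$ is an $\ell_\QQ$-homology equivalence. By Mayer--Vietoris, the same holds for the inclusion of exteriors, and then for $N(L_0)\to X$.
\end{proof}

\section{Floer spectra}\label{sec-floer}

In this section we recall the properties of real Floer spectra that we use, and prove the excision theorem.

\subsection{Spectra and correction terms}
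Let $\wt\RR$ be the sign representation of $\ZZ/2$. By a \textit{spectrum} we mean a finite $\ZZ/2$-complex, formally suspended by an integral multiple of $\RR$ and a rational multiple of $\wt\RR$. If $S$ is a spectrum with fixed set $S^0$, let $d(S)$ be the least degree of a non-torsion element of its reduced Borel cohomology, as a module over $H^*(B\ZZ/2)=\FF[v]$. Smashing with the sphere $S^{k\wt\RR}$ raises $d$ by $k$.

The next theorem is due to Konno, Miyazawa and Taniguchi \cite[Section 3]{KMT}, building on \cite{Man}. For the present generality see \cite[Sections 2.2--2.3]{Miy} and \cite{MPT}. We normalise gradings as in \cite[Section 2]{Jo}.

\begin{theorem}\label{thm-known}
A closed real 3-manifold $M$ with $H^1(M;\RR)^{-\tau}=0$ has an invariant spectrum $\SWF_R(M)$ with fixed set $S^0$, with the following properties.
\begin{enumerate}
\item[(a)] Disjoint unions go to smash products, and reversing orientation gives the dual spectrum. In particular, $d$ is additive and changes sign with the orientation.
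\item[(b)] Let $M$ bound a compact real 4-manifold $X$ with $H^1(X;\RR)^{-\tau}=0$, whose intersection form is negative definite on $H^2(X;\RR)^{-\tau}$. Put $k=(c_1^2-\sig(X))/8$. There is a map $S^{k\wt\RR}\to\SWF_R(M)$ which is an equivalence on fixed sets. Hence $d(\SWF_R(M))\geq k$.
\end{enumerate}
\end{theorem}

For twisted manifolds we shift the grading, so that the untwisted signature drops out. Let $\rho(N,\ell)\in\QQ$ be the Atiyah--Patodi--Singer invariant \cite{APS}, with sign chosen so that $\rho(\partial X,\ell)=\sig(X)-\sig(X;\ell)$.

\begin{definition}
For a closed twisted 3-manifold $N$ with $H^1(N;\ell_\QQ)=0$ and a structure $\ft$, set
\[
\SWF(N,\ft)=S^{(\rho(N,\ell)/8)\wt\RR}\wedge\SWF_R(\wt N),\qquad d(N,\ft)=d(\SWF(N,\ft)).
\]
\end{definition}

If $\ell$ is trivial, then $\wt N$ is two copies of $N$, and $\SWF(N,\ft)$ is Manolescu's spectrum with its action restricted to $\{\pm1\}\subseteq S^1$.

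Let $(X,\fs)$ be a twisted 4-manifold with $H^1(X;\ell_\QQ)=H^1(\partial X;\ell_\QQ)=0$. On $\wt X$ we have $c_1^2=2c(\fs)^2$ and $\sig(\wt X)=\sig(X)+\sig(X;\ell)$. If the twisted intersection form of $X$ is positive definite, then Theorem~\ref{thm-known}, applied to $-\wt X$, gives
\begin{equation}\label{eq-ineq}
d(\partial X,\fs)\leq\tfrac14\big(c(\fs)^2-\dim H_2(X;\ell_\QQ)\big).
\end{equation}
Using both orientations, we conclude that
\begin{equation}\label{eq-zero}
d(\partial X,\fs)=0\quad\text{if also } H_2(X;\ell_\QQ)=0.
\end{equation}

\subsection{Trajectories and Conley indices}
Let $M$ be a closed real 3-manifold with $H^*(M;\RR)^{-\tau}=0$. Fix an invariant metric, and an invariant spin$^c$ connection $A_0$ with flat determinant and Dirac operator $D$. We consider triples $x=(f,a,\phi)$ consisting of an imaginary function, an imaginary 1-form and a spinor. All sections are \textit{invariant}: $\tau^*f=-f$, $\tau^*a=-a$ and $\sI\phi=\phi$. The group $\ZZ/2$ acts by the sign of $\phi$. Put
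\[
l(x)=(-d^*a,\ {*da}-df,\ D\phi),\qquad Q(x)=(0,\ q(\phi),\ f\phi+a\cdot\phi),
\]
where $q$ is the usual quadratic term. The operator $l$ is elliptic and self-adjoint. On the form part $\alpha=(f,a)$ its square is the Hodge Laplacian, so it is invertible there. The equation
\begin{equation}\label{eq-flow}
\dot x+l(x)+Q(x)=0
\end{equation}
says that $(A_0+a+f\,dt,\phi)$ solves the Seiberg--Witten equations on $\RR\times M$ in Coulomb gauge. A \textit{trajectory} is a solution defined for all $t\in\RR$.

Wherever the Seiberg--Witten equations hold, the Weitzenb\"ock formula \cite{KM} shows that $u=|\phi|^2$ satisfies
\begin{equation}\label{eq-weitz}
\Delta u+\tfrac12\operatorname{scal}\cdot u+u^2\leq0,
\end{equation}
where $\Delta=d^*d$ on $\RR\times M$. The maximum principle applies to bounded trajectories, since any supremum is attained on a limit of translates. In particular, they satisfy $u\leq\kappa=\max(0,-\frac12\min\operatorname{scal})$.

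We need the standard continuation principle for such equations. Work in $L^2_k$ with $k$ large. A closed, bounded, $\ZZ/2$-invariant set $U$ is \textit{isolating} if every trajectory in $U$ avoids $\partial U$. Its \textit{index} is the equivariant Conley index of $U\cap E_\nu$ for the projected flow, where $E_\nu$ is the sum of the eigenspaces of the linear part with eigenvalues in $(-\nu,\nu]$, and $\nu$ is large.

\begin{lemma}\label{lem-cont}
Consider a continuous family of equivariant equations $\dot x+(l+K_\lambda)x+Q_\lambda(x)=0$, for $\lambda\in[0,1]$. Assume that $K_\lambda$ is self-adjoint and bounded on each $L^2_j$, and that $Q_\lambda$ is quadratic and bounded on $L^2_j$ for $j\geq2$. If $U$ is isolating for all $\lambda$, then its index is defined, and up to suspension it is independent of $\nu$ and $\lambda$. It depends on $U$ only through the trajectories that $U$ contains.
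\end{lemma}

\begin{proof}
This is the argument of \cite[Proposition 3 and Section 7]{Man}. By variation of constants, trajectories of the projected flows that stay in $U$ are uniformly bounded in $L^2_{k+1/2}$. As $\nu\to\infty$, they therefore subconverge in $L^2_k$, locally uniformly in $t$, to true trajectories. So for large $\nu$ they stay near the true trajectories, and away from $\partial U$. The same holds along the linear interpolation between two cut-offs. Locally in $\lambda$, we can choose $\pm\nu$ outside the spectrum, so that $E_\nu$ varies continuously. The claims now follow from the continuation and product properties of the finite-dimensional Conley index.
\end{proof}

\begin{lemma}\label{lem-gauge}
The bounded trajectories of \eqref{eq-flow} lie in a bounded set. Up to suspension, $\SWF_R(M)$ is the index of any isolating set containing them all.
\end{lemma}

\begin{proof}
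Write $a=a_1+a_2$, with $a_1$ coclosed and $a_2$ exact. Let $g=g(\phi)$ be the invariant function such that $dg$ is the exact part of $q(\phi)$. By definition, $\SWF_R(M)$ is a suspension of the index of a large ball for
\begin{equation}\label{eq-man}
\dot a_1+{*da_1}+q(\phi)-dg=0,\qquad \dot\phi+D\phi+g\phi+a_1\cdot\phi=0.
\end{equation}
Replace $Q$ in \eqref{eq-flow} by
\[
Q_\lambda(x)=\big(0,\ q(\phi)-\lambda\,dg,\ (f+\lambda g)\phi+a\cdot\phi\big).
\]
Trajectories are still Seiberg--Witten solutions, with $f+\lambda g$ in place of $f$. So bounded ones satisfy $|\phi|^2\le\kappa$, and $(\partial_t+l)\alpha$ is uniformly bounded in $L^p(M)$ for every $p<\infty$. Since $l$ is invertible on forms, $\alpha$ is uniformly bounded in $C^0$. Elliptic regularity then bounds $x$ in $L^2_k$, independently of $\lambda$.

For $\lambda=1$, the pair $(f,a_2)$ satisfies a linear equation with no non-zero bounded solution. We can therefore scale the terms $f\phi+a_2\cdot\phi$ to zero without changing the bounded trajectories. What remains is the product of \eqref{eq-man} with a nondegenerate linear flow. Now apply Lemma~\ref{lem-cont}.
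\end{proof}

In particular, if $\operatorname{scal}\geq0$ and $D$ is invertible, then $0$ is the only bounded trajectory, and $\SWF_R(M)$ is a sphere.

\subsection{Excision}
Give the annulus $[-1,1]\times S^1$ a spin structure $\si$. A \textit{neck} in a real 3-manifold is an embedded copy of the real manifold $[-1,1]\times S^1\times\RR/2\ZZ$ defined by $\fs_\si$. The following is a version of the excision theorem of \cite{MPT}, where the proof uses cobordism maps.

\begin{theorem}[Excision]\label{thm-excision}
Let $M$ be a closed real 3-manifold with $H^*(M;\RR)^{-\tau}=0$, containing two disjoint necks. Form $M'$ by cutting both necks along their middle tori and gluing the left half of each to the right half of the other. Then $H^*(M';\RR)^{-\tau}=0$, and
\[
\SWF_R(M')\simeq S^{k\wt\RR}\wedge\SWF_R(M)\quad\text{for some } k\in\QQ.
\]
\end{theorem}

The tori have no anti-invariant cohomology. By Mayer--Vietoris, neither does the cut manifold, and neither does $M'$. Choose the metric to be the standard flat one on the necks. After a gauge transformation, $A_0$ is standard there too. Stretch the necks so that their first coordinate $s$ runs over $[-T,T]$, and call the resulting manifolds $M_T$ and $M_T'$. Put $r=T-|s|$ on the necks and $r=0$ elsewhere, and write $P=\partial_t+l$. Constants denoted $C$ are independent of $T$.

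We begin with a linear estimate.

\begin{lemma}\label{lem-linear}
There are $\delta,C>0$ with the following property. Let $T$ be large, and let $w>0$ be a function of $r$ such that $\log w$ is $\delta$-Lipschitz. Then every bounded invariant form $\alpha$ on $\RR\times M_T$ or $\RR\times M'_T$ satisfies
\[
\sup|\alpha|/w\leq C\sup|P\alpha|/w.
\]
On an infinitely long neck, with $w$ a function of $s$, the same holds for bounded invariant triples $x$.
\end{lemma}

\begin{proof}
Along the last circle of a neck, invariant forms change sign after length $1$ and spinors after length $2$. So all their Fourier modes have frequency at least $\pi/2$. Since $l^2=\nabla^*\nabla$ on a neck, we get $\|lx\|\geq\frac\pi2\|x\|$ in $L^2$ on the infinite neck.

On $M_T$ we claim that $\|l\alpha\|\geq\mu\|\alpha\|$, with $\mu>0$ independent of large $T$. Otherwise there are unit eigenforms with $T\to\infty$ and eigenvalue tending to $0$. The squared norm $m(s)$ of such a form over a cross-section satisfies $m''\geq m$, so it decays exponentially into the necks. A subsequence therefore converges to a non-zero $L^2$ harmonic form on the cut manifold with cylindrical ends. Such forms inject into cohomology \cite[I, Proposition 4.9]{APS}, and this is a contradiction. The same argument applies to $M_T'$.

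In all cases, then, $\|P\alpha\|\geq\mu\|\alpha\|$ on the product with $\RR$, where we take $\mu\le\pi/2$. Let $\delta=\mu/4$, and let $h$ be the distance from the $\tau$-orbit of a point $p$. Applying the inequality to $e^{-2\delta h}\alpha$ gives
\[
\|e^{-2\delta h}\alpha\|\leq\tfrac2\mu\|e^{-2\delta h}P\alpha\|\leq C\sup e^{-\delta h}|P\alpha|,
\]
because volumes of large balls grow at most quadratically, uniformly in $T$. The local elliptic estimate now gives $|\alpha(p)|\leq C\sup e^{-\delta h}|P\alpha|$. Since $e^{-\delta h}w\le w(p)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-excision}]
We first write the two equations on the same space. On a neck there is a parallel orthogonal complex structure $\mathbf j$ on triples, commuting with $l$ and with the real involution. On spinors it is $j$. For forms, drop the factor $i$ and view $-f+a$ as a quaternion. Then $l=\sum e_m\partial_m$ acts by left multiplication, and $\mathbf j$ is right multiplication by $e_1$.

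Regard a section over the two necks as a pair of sections over one neck, and let $|x|$ denote the norm of the pair there. Let $\Theta$ act by $0$ on diagonal pairs and by $\pi\mathbf j$ on antidiagonal pairs. Then $\Theta$ is skew and commutes with $l$, and $\exp\Theta$ exchanges the two entries. Choose a function $\psi(s)$ rising from $0$ to $1$ within $|s|<T/2$, with $|\psi'|\leq2/T$. Multiplication by $\exp(\psi\Theta)$ identifies sections over $M_T'$ with sections over $M_T$, equivariantly and preserving $|x|$. It turns equation \eqref{eq-flow} on $M'_T$ into the case $\lambda=1$ of
\begin{equation}\label{eq-family}
Px+Q(x)+\lambda e(x)=0.
\end{equation}
Here $e$ is the sum of a self-adjoint linear term and a quadratic term, both of order zero and supported in $|s|<T/2$, and
\[
|e(x)|\leq C\big(|x|/T+|x|^2\big).
\]

Let $U$ be the set defined by
\[
|x|\leq\epsilon\ \text{ on } |s|\leq 3T/4,\qquad |x|\leq R\ \text{ everywhere},\qquad \|x\|_{L^2_k}\leq R_1.
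\]
We shall choose $\epsilon$, $R$, $T$ and $R_1$, in that order, so that $U$ is isolating for all $\lambda\in[0,1]$. Let $x=(\alpha,\phi)$ be a trajectory of \eqref{eq-family} in $U$.

Put $S=3T/4$. For $|s|\leq S$ we have $|Px|\leq C(\epsilon+1/T)|x|$. Let $\beta$ be a cut-off function equal to $1$ for $|s|\leq S-1$ and to $0$ for $|s|\geq S$. Apply Lemma~\ref{lem-linear} to $\beta x$, with $w=e^{\delta(|s|-S)}$. The finite number $m=\sup|\beta x|/w$ satisfies
\[
m\leq C\big((\epsilon+1/T)m+\epsilon\big).
\]
Fix $\epsilon$ so that $C(\epsilon+1/T)\leq\frac12$ for large $T$. Then $m\le1$, and so
\[
|x|\leq\eta=e^{-\delta T/4}\quad\text{for } |s|\leq T/2.
\]

Outside this middle region, $x$ solves the Seiberg--Witten equations. By \eqref{eq-weitz}, $u=|\phi|^2\leq\max(\kappa,\eta^2)$. Put $r_0=2/\delta$ and $w_0=(r_0+r)^{-2}$, and let $u_0=C_1w_0+\eta^2$, where $C_1=\max(6,\kappa r_0^2)$. On each of the four flat segments $T/2\leq|s|\leq T$ we have
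\[
\Delta u+u^2\leq0\leq\Delta u_0+u_0^2,
\]
and $u\leq u_0$ at both ends. Hence $u-u_0$ has no positive maximum, and $u\leq u_0$ on all of $M_T$. The form part of \eqref{eq-family} now gives $|P\alpha|\leq C(w_0+\eta)$, and Lemma~\ref{lem-linear} gives $|\alpha|\leq C(w_0+\eta)$. Altogether,
\begin{equation}\label{eq-bound}
|x|\leq C\big((r_0+r)^{-1}+\eta\big),
\end{equation}
with $C$ independent of $R$, $R_1$, $T$ and $\lambda$.

When $\lambda=0$, every bounded trajectory satisfies \eqref{eq-bound}, whether or not it lies in $U$. Indeed, we can then compare $u$ on the whole of each neck with $C_1(r_0+T-s)^{-2}+C_1(r_0+T+s)^{-2}$, and bound $\alpha$ as before. The same holds for $\lambda=1$, by working on $M_T'$.

Choose $R>C(1/r_0+1)$. Then choose $T$ so that the right side of \eqref{eq-bound} is less than $\epsilon$ for $r\geq T/4$. By elliptic regularity, trajectories with $|x|\leq R$ are uniformly bounded in $L^2_k$, and we take $R_1$ larger than this bound. Now $U$ is isolating for all $\lambda$, and it contains all bounded trajectories for $\lambda=0$ and $\lambda=1$. By Lemmas~\ref{lem-cont} and~\ref{lem-gauge}, the two spectra agree up to suspension. Both have fixed set $S^0$, so the suspension is by a multiple of $\wt\RR$.
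\end{proof}

\section{Branched covers and the Gordon--Litherland pairing}\label{sec-covers}

In this section we construct a closed twisted 3-manifold which plays the role of the branched double cover, and identify the structures on it that correspond to characteristic covectors.

\subsection{The cover}
Let $\Si$ be connected, let $B\subseteq\Si$ be a disc around a base point, and put $\Si^\circ=\Si\smallsetminus\operatorname{int}B$. A \textit{pointed link} is a non-empty link $L$ in the interior of $\Si^\circ\times I$, up to isotopy and orientation-preserving diffeomorphism of $\Si^\circ$. We assume that $L$ is checkerboard colourable, and colour its diagrams so that $B$ is black. After Reidemeister moves, the black surface $F$ is connected.

For a crossing $e$, let $\eta_e=1$ if it has type A and $\eta_e=-1$ if it has type B. For $a\in H_1(F;\ZZ)$, let $a_e$ be the signed number of times that $a$ runs through the band at $e$. The Gordon--Litherland pairing \cite{GL,BCK} is
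\begin{equation}\label{eq-GL}
\cG_F(a,b)=\sum_e\eta_ea_eb_e;
\end{equation}
see \cite[Lemma 4.7 and the proof of Theorem 4.6]{BDLW}. By the \textit{determinant} of $L$ we mean $|\det\cG_F|$, as in \cite{BCK}.

Let $D^2$ be the unit disc in $\mathbb C$. The open book $\partial(\Si^\circ\times D^2)$ contains $L$ and the binding $\partial B\times\{0\}$. Together they bound the surface obtained from $F$ by removing $B$ and extending radially to the binding.

\begin{definition}
Let $Y(L)$ be the double cover of $\partial(\Si^\circ\times D^2)$ branched along $L$ and the binding, with monodromy dual to this surface. Orient it as a cover of $\Si^\circ\times I$. Let $\ell$ be the pull-back of the nontrivial local system on $D^2\smallsetminus\{0\}$; it extends over the lift of the binding. Let $\iota$ be the covering involution of $(Y(L),\ell)$.
\end{definition}

Since $H_2(\Si^\circ\times I;\FF)=0$, the monodromy does not depend on the diagram. Hence $(Y(L),\ell,\iota)$ is an invariant of the pointed link.

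\subsection{Two fillings}
The next lemma adapts the classical splitting of a connected sum of projective planes along a branched double cover; compare \cite{GL,OS05}. As before, $V=\Si\times S^1$.

\begin{lemma}\label{lem-Z}
There is a twisted 4-manifold $Z=Z_b\cup_{Y(L)}Z_w$, with $\partial Z_b=Y(L)\sqcup\partial Z$, such that $\iota$ extends over both pieces and the following hold.
\begin{enumerate}
\item[(a)] $Z$ is the connected sum of $V\times[0,1]$ with one copy of $\eta_e\mathbb{CP}^2$ for each crossing $e$. The involution exchanges the two ends, reflecting $S^1$.
\item[(b)] The group $H_k(Z_b,\partial Z;\ell)$ is $\ZZ/2$ for $k=1$, is $H_1(F;\ZZ)$ for $k=2$, and vanishes otherwise. For $k=2$ the involution acts by $-1$.
\item[(c)] The class $a\in H_1(F;\ZZ)$ maps to $\sum_e\eta_ea_eE_e$ in $H_2(Z,\partial Z;\ell_\QQ)=H_2(Z;\ell_\QQ)$, where the $E_e$ are the exceptional classes.
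\end{enumerate}
In particular, $Z_b$ has twisted intersection form $\cG_F$ over $\QQ$, and $Y(L)$ is acyclic if $\det\cG_F\neq0$.
\end{lemma}

\begin{proof}
Let $D'$ be the disc $|z|\leq2$, and let $I$ be centred at $z=1$. Push the interior of $F$ slightly into $|z|>1$, and that of the white surface into $|z|<1$. Their union is a closed surface $\Phi\subseteq\Si\times D'$. Let $Z$ be the double cover of $\Si\times D'$ branched along $\Phi$ and $\Si\times\{0\}$, with monodromy dual to the chain swept out by moving $\Phi$ radially to $\Si\times\{0\}$. Over $\partial(\Si^\circ\times D^2)$ this cover is $Y(L)$. Let $Z_w$ be the preimage of $\Si^\circ\times D^2$, and let $Z_b$ be the other side, oriented so that $Y(L)$ is part of its oriented boundary. Define $\ell$ and $\iota$ as before.

Away from the crossings, $\Phi$ is the graph of a function close to $1$. Near a crossing, in terms of a complex coordinate on $\Si$ and the coordinate $z-1$, it is modelled on the M\"obius band
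\[
\{(re^{i\theta},\ \epsilon e^{\pm2i\theta}) \mid -1\leq r\leq1,\ 0\leq\theta\leq\pi\}.
\]
This is an unknotted half-twisted band pushed into a 4-ball. By \cite{GL}, its branched double cover is a punctured $\pm\mathbb{CP}^2$, with homology generated by the lift $E_e$ of the disc $\{0\}\times\{|z-1|\leq\epsilon\}$. Replacing each M\"obius band by a disc changes $\Phi$ to a surface isotopic to $\Si\times\{1\}$. The double cover of $D'$ branched at $0$ and $1$ is an annulus on which $\ell$ is nontrivial. This proves (a), apart from the signs.

Over $\Si\times\{1\leq|z|\leq2\}$, the cover consists of two copies of this product glued along a thickening of $F$. Relative to $\partial Z$, it is homotopy equivalent to the double mapping cylinder of $V\leftarrow F\to V$. Since $\ell$ is trivial on $F$, its $k$th relative homology is $H_{k-1}(F;\ZZ)$, on which $\iota=-1$. The rest of $Z_b$ is the preimage of $B\times D^2$, which is a 2-handle. Its attaching circle crosses the cylinder twice, in opposite directions, and $\ell$ changes sign between the two passages. So its boundary is twice the generator of $H_0(F;\ZZ)$. This proves (b).

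A curve $a\subseteq F$ corresponds to the lift of the annulus running radially outwards from $a$ to $|z|=2$. Each time $a$ passes through the band at $e$, this annulus meets the disc below $E_e$ at one point of $\Phi$. There the two surfaces are transverse within $\Phi$ and leave it in opposite normal directions, so their lifts meet transversely once. With $E_e$ suitably oriented, $a\cdot E_e=a_e$. The classes $E_e$ form an orthogonal basis of $H_2(Z;\ell_\QQ)$, so $a$ maps to $\sum(E_e^2)a_eE_e$. The sign $E_e^2$ depends only on the crossing type, and the theorem of \cite{GL} for one-crossing classical diagrams shows that it is $\eta_e$. This proves (c) and completes (a). The last assertion follows from \eqref{eq-GL}, as in Lemma~\ref{lem-surgery}.
\end{proof}

\subsection{Symmetric structures}
Assume from now on that $\det\cG_F\neq0$. Call a structure $\ft$ \textit{symmetric} if $\iota^*\bar\ft\cong\ft$. The group $H^1(\Si;\FF)$ acts on symmetric structures, by tensoring with real line bundles pulled back from $\Si$. Let $\cX(L)$ be the set of orbits of symmetric structures on $Y(L)$. It inherits an affine structure from $H^2(Y(L);\ell)$. Recall that $\cX(\cG_F)$ is the set $\Char(\cG_F)$ of characteristic covectors, modulo $2H_1(F;\ZZ)$.

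\begin{lemma}\label{lem-sym}
Every structure on $Y(L)$ extends over $Z_b$. Taking the rational class $c$ of an extension gives an affine bijection $\cX(L)\to\cX(\cG_F)$. Every covector in the image class of a symmetric structure $\ft$ is realised by an extension of $\ft$.
\end{lemma}

\begin{proof}
Coefficients are in $\ell$, except for $H_1(F)=H_1(F;\ZZ)$. We use Lemma~\ref{lem-Z}(b) throughout, and view $c$ as an element of $\operatorname{Hom}(H_1(F),\QQ)$.

We have $H^2(Z_b,\partial Z)\cong\operatorname{Hom}(H_1(F),\ZZ)\oplus\ZZ/2$. Since $H^1(Z_b)=\ZZ/2$ and $H^1(\partial Z)=(\ZZ/2)^2$, the coboundary map has image the torsion subgroup. Hence the structures on $Z_b$ with a given restriction to $\partial Z$ are determined by $c$, and if there are any, then $c$ ranges over a coset of $2\operatorname{Hom}(H_1(F),\ZZ)$.

The map $H_0(\partial Z)=(\ZZ/2)^2\to H_0(Z_b)=\ZZ/2$ has a kernel. So $H_1(Z_b,\partial Z)=\ZZ/2$ injects into $H_0(\partial Z)$, and hence into $H_1(Z_b,\partial Z_b)$. By duality, $H^3(Z_b,Y(L))\to H^3(Z_b)$ is injective. As $Z_b$ admits a structure by Lemma~\ref{lem-Z}(a), every structure on $Y(L)$ extends. The extensions form an orbit of $H^2(Z_b,Y(L))\cong H_1(F)$, and $a\in H_1(F)$ changes $c$ by $2\cG_F(a,\cdot)$. Since $\cG_F$ is nondegenerate, an extension is determined by $c$.

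For any structure $\fs$ on $Z_b$, the structures $\fs$ and $\iota^*\bar\fs$ have the same class $c$. By the last two paragraphs, $\fs$ is symmetric on $Y(L)$ if and only if it is symmetric on $Z_b$, if and only if it is symmetric on $\partial Z$. By Lemma~\ref{lem-product}, the last condition says that $\fs$ restricts to the same $\fs_\si$ at both ends.

Given $\si$ and odd integers $x_e$, extend $\fs_\si$ over $V\times[0,1]$, and then over $Z$ with $c(E_e)=x_e$. On $Z_b$ the resulting class is $a\mapsto\sum\eta_ex_ea_e$, which is characteristic by \eqref{eq-GL}. Thus symmetric structures on $Z_b$ correspond bijectively to pairs $(\si,\xi)$ with $\xi\in\Char(\cG_F)$. The group $H^1(\Si;\FF)$ fixes $\xi$ and is transitive on $\si$. Dividing by this action and that of $H_1(F)$ proves the lemma.
\end{proof}

\section{Main results}\label{sec-main}

We now combine the preceding sections. We first compare the twisted theory with the classical one, then prove invariance under stabilisation and concordance, and finally compute the correction terms of alternating links.

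\subsection{Classical 3-manifolds}
Let $(Y,\ft)$ be a spin$^c$ rational homology sphere. The reduced homology of Manolescu's spectrum $\SWF(Y,\ft)$ is $\widehat{HF}(Y,\ft)$, by \cite{LM,KLT}. The least degree of a non-torsion class in its $S^1$-equivariant cohomology is the Ozsv\'ath--Szab\'o correction term, by the comparison of gradings in \cite{LM,CG,HR,Ram}. By the Leray--Hirsch theorem, $\ZZ/2$-equivariant cohomology is obtained from $S^1$-equivariant cohomology by extending scalars from $\FF[v^2]$ to $\FF[v]$. So for trivial $\ell$, our $d(Y,\ft)$ is the usual correction term.

A comparison of the following kind, also based on \cite{DSS}, appears for integral homology spheres in \cite{KPT}.

\begin{lemma}\label{lem-classical}
Let $N=(S^2\times S^1)\#Y$, with $\ell$ nontrivial on the first summand only, and with the structure induced by $\ft$. Then $d(N)=d(Y,\ft)$. The spectra $\SWF(N)$ and $\SWF(Y,\ft)$ have isomorphic graded homology and Borel cohomology.
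\end{lemma}

\begin{proof}
Attaching a 1-handle with nontrivial monodromy to $Y\times[0,1]$ gives a cobordism from $Y$ to $N$ with no $\ell_\QQ$-homology in degrees one and two. By \eqref{eq-zero}, $d(N)=d(Y,\ft)$. It is therefore enough to compare the groups up to a common shift of grading.

Let $A=D^2\times\RR/2\ZZ$, with its free involution. Then $\wt N=A^\#\cup A$, where $A^\#=A\#Y\#Y$. Also $S^3=A\cup A'$, where the involution rotates the solid torus $A'$ about its core. There is only one real spin$^c$ structure on $A$, since $H^2(D^2\times S^1;\ell)=0$. Theorem~\ref{thm-excision} thus applies to
\[
(A^\#\cup A)\sqcup(A\cup A')\quad\text{and}\quad(A^\#\cup A')\sqcup(A\cup A).
\]
The second component of each has an invariant metric of positive scalar curvature, so its spectrum is a sphere. Up to suspension, $\SWF(N)$ is therefore $\SWF_R(Y\#Y)$, for the involution exchanging the summands.

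By \cite[Section 3.7]{DSS}, the 1-handle cobordism induces an equivalence
\[
\SWF(Y,\ft)\wedge\SWF(Y,\bar\ft)\to\SWF(Y\#Y,\ft\#\bar\ft)
\]
of ordinary Floer spectra. This cobordism is real. With invariant choices, the map is represented by a map of finite complexes commuting with $\sI$ and $\pm1$. Its mapping cone is $\FF$-acyclic, so by Smith theory the $\sI$-fixed set of the cone is also $\FF$-acyclic. The $\sI$-fixed set of the source is the diagonal $\SWF(Y,\ft)$, and that of the target is $\SWF_R(Y\#Y)$. We obtain, up to suspension, a $\ZZ/2$-map between these which is an isomorphism on homology, and hence on Borel cohomology.
\end{proof}

\subsection{Stabilisation and concordance}
For a framed link $L\subseteq\Si\times I$ with $\det\La(L)\neq0$, a spin structure $\si$, and $\xi\in\Char(L,\si)$, Lemma~\ref{lem-surgery} allows us to define
\[
\SWF(L,\si,\xi)=\SWF(N(L),\fs_{\si,\xi}),\qquad d(L,\si,\xi)=d(N(L),\fs_{\si,\xi}).
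\]

\begin{theorem}\label{thm-main}
These invariants have the following properties.
\begin{enumerate}
\item[(a)] The $\ZZ/2$-equivariant stable homotopy type $\SWF(L,\si,\xi)$ depends only on $\xi$ and the framed spin virtual link.
\item[(b)] Let $L$ be classical, with $\Si=S^2$, and let $(Y,\ft)$ be the surgery on $L\subseteq S^3$ with the spin$^c$ structure given by $\xi$. Then
\[
\wt H_*(\SWF(L,\si,\xi))\cong\widehat{HF}(Y,\ft)\quad\text{and}\quad d(L,\si,\xi)=d(Y,\ft).
\]
\item[(c)] If $L_0$ and $L_1$ are concordant in $W\times I$, then $d(L_0,\si|_{\Si_0},\xi)=d(L_1,\si|_{\Si_1},\xi)$ for every spin structure $\si$ on $W$ and every $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (c) follows from Lemma~\ref{lem-conc} and \eqref{eq-zero}. Part (b) follows from Lemma~\ref{lem-classical}, because a classical link lies in a ball, so that $N(L)=(S^2\times S^1)\#Y$.

For (a), isotopies and spin diffeomorphisms do not change $(N(L),\ell,\fs_{\si,\xi})$. Let $(\Si',\si',L')$ be a stabilisation along discs $B_1$ and $B_2$. The tori $\partial B_i\times S^1$ miss $L$, so their collars lift to necks in the double cover of $N(L)$. Direct the first collar out of $B_1$ and the second into $B_2$, and identify them by the spin diffeomorphism defining the stabilisation. Regluing the necks joins the two outsides, and joins the two discs. The result is the double cover of
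\[
(N(L'),\fs_{\si',\xi})\sqcup(S^2\times S^1).
\]
The second component contributes a sphere. By Theorem~\ref{thm-excision},
\[
\SWF(L',\si',\xi)\simeq S^{k\wt\RR}\wedge\SWF(L,\si,\xi)
\]
for some $k$. A stabilisation is a concordance, so the two correction terms agree by (c). Hence $k=0$.

It remains to show that an empty component contributes $S^0$. Every connected spin surface is obtained from a sphere or a torus by stabilisations. For these two surfaces, $\Si\times S^1$ has a product metric with $\operatorname{scal}\geq0$ and invertible Dirac operator, so its spectrum is a sphere. Reflection of $S^1$ reverses the orientation and preserves $\fs_\si$. Hence $d=0$, and the sphere is $S^0$.
\end{proof}

Handle slides and local blow-ups change $X(L)$ only by connected sum with $\pm\mathbb{CP}^2$. So the family of spectra for a given $\si$ is also invariant under the Kirby moves that define the virtual 3-manifolds of \cite{DK}. For knots we obtain a slice obstruction whose terms involve no choice of 3-manifold.

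\begin{corollary}
Let $K$ be a knot in a thickened connected surface of genus $g$, framed so that $\La(K)=\pm1$. If $K$ is virtually concordant to the unknot, then $d(K,\si,\xi)=0$ for all $\xi$ and for all $\si$ in an affine space of $2^g$ spin structures.
\end{corollary}

\begin{proof}
Take the unknot in $S^2\times I$. The spin structures on $\Si$ that extend over $W$ form a coset of the image of $H^1(W;\FF)$, which has dimension $g$. By Lemma~\ref{lem-conc}, the unknot receives the framing $\pm1$. Now apply Theorem~\ref{thm-main}(b),(c) and $d(S^3)=0$.
\end{proof}

\subsection{Alternating links}
For a pointed checkerboard colourable link of non-zero determinant, define
\[
d_L\colon\cX(L)\to\QQ
\]
by taking the minimum of $d(Y(L),\ft)$ over each orbit. The pair $(\cX(L),d_L)$ is an invariant of the pointed link. If $\Si=S^2$, then $Y(L)$ is the connected sum of the classical branched double cover with the twisted $S^2\times S^1$. By Lemma~\ref{lem-sym} and counting, all its structures are symmetric. By Lemma~\ref{lem-classical}, $d_L$ is then the Heegaard Floer $d$-invariant of the branched double cover.

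\begin{theorem}\label{thm-alt}
Let $L$ have a cellular alternating diagram on $\Si$, coloured so that all crossings have type A, with base point in any black region. Let $G$ be the black Tait graph and $\cF(G)$ its flow lattice. Then $d(Y(L),\ft)$ is constant on each orbit of symmetric structures, and the bijection of Lemma~\ref{lem-sym} is an isomorphism
\[
(\cX(L),d_L)\cong(\cX(\cF(G)),d_{\cF(G)}).
\]
\end{theorem}

\begin{proof}
By \eqref{eq-GL}, $\cG_F$ is the lattice $\cF(G)\subseteq\ZZ^n$, where $n$ is the number of crossings. Let $b$ be its rank. By Lemma~\ref{lem-Z}, $Y(L)$ is acyclic, and the rational twisted homology of $Z$ is the Euclidean space $\QQ^n$, in degree two. By Mayer--Vietoris, it is the orthogonal sum of the homologies of $Z_b$ and $Z_w$. So \eqref{eq-ineq} applies to both pieces, whose ranks are $b$ and $n-b$. For a symmetric structure, $d(\partial Z)=0$, since $\partial Z$ then bounds $V\times[0,1]$.

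Let $\ft$ be a symmetric structure on $Y(L)$. For every covector $\xi$ in its class, Lemma~\ref{lem-sym} and \eqref{eq-ineq} for $Z_b$ give
\begin{equation}\label{eq-upper}
d(Y(L),\ft)\leq\tfrac14\big(\langle\xi,\xi\rangle-b\big).
\end{equation}

By a theorem of Greene \cite[Corollary 3.4]{Gre}, recalled in \cite[Section 3.3]{BDLW}, every class in $\cX(\cF(G))$ contains the orthogonal projection $\xi_0$ of a vector $x\in\{\pm1\}^n$. Choose such an $x$ for the class of $\ft$. As $\si$ varies, the structures on $Z$ that extend $\fs_\si$ with $c(E_e)=x_e$ restrict to all the members of the orbit of $\ft$. Take one that restricts to $\ft$. It has $c^2=n$ on $Z$, and so $c^2=n-\langle\xi_0,\xi_0\rangle$ on $Z_w$. Since $\partial Z_w=-Y(L)$, inequality \eqref{eq-ineq} gives
\[
-d(Y(L),\ft)\leq\tfrac14\big(n-\langle\xi_0,\xi_0\rangle-(n-b)\big)=-\tfrac14\big(\langle\xi_0,\xi_0\rangle-b\big).
\]
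Thus equality holds in \eqref{eq-upper} for $\xi_0$. Hence $d(Y(L),\ft)$ is the minimum of the right side of \eqref{eq-upper} over the class, which is the definition of $d_{\cF(G)}$.
\end{proof}

The white Tait graph is treated by changing all crossings and placing the base point in a white region. Greene \cite{Gre} proved that the $d$-invariant of the flow lattice determines a two-edge-connected graph up to 2-isomorphism. So the Floer-theoretic step of his classification holds in every genus.

\begin{corollary}
If the Tait graph $G$ in Theorem~\ref{thm-alt} is two-edge-connected, then $(\cX(L),d_L)$ determines $G$ up to 2-isomorphism.
\end{corollary}

\begin{example}
The white flow lattice of the virtual knot $5.2429$ has pairing matrix $\left[\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right]$ \cite[Example 3.7]{BDLW}. The torus has four spin structures, so the corresponding cover has $32$ symmetric structures. By Theorem~\ref{thm-alt}, their correction terms are $-\frac38$, $-\frac14$, $\frac14$ and $\frac58$, each occurring eight times.\hfill$\Diamond$
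\end{example}

We close with two questions. Both seem to call for correction terms of twisted 3-manifolds that are not acyclic.

\begin{question}
Do the numbers $d(K,\si,\xi)$ bound the virtual slice genus, as the correction terms of surgeries do for classical knots?
\end{question}

\begin{question}
How does $d_L$ change when the link is moved across the base point?
\end{question}

\end{document}
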